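\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\XX}{\mathbb X}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\rr}{\mathbf r}
\newcommand{\w}{\mathbf w}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\al}{\bm\alpha}
\newcommand{\be}{\bm\beta}
\newcommand{\et}{\bm\eta}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\DeclareMathOperator{\CF}{CF}
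\DeclareMathOperator{\HF}{HF}

\title[The spanning tree model for knot Floer homology]{A short proof of the spanning tree model\\ for knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Levine showed that the $\delta$-graded knot Floer homology of a link is computed by an explicit complex built on the spanning trees of its black graph. We give a short proof of their theorem, for all links and all generic weights, using Heegaard diagrams on the sphere. The basepoint actions determine each component of the differential up to a scalar. One extreme grading shows that this scalar is a function of a single variable, and the other extreme shows that it is a function of a different, independent variable. It is therefore a nonzero element of $\Z/2\Z$. This replaces both the model computation and the naturality argument of the original proof.
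\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology was introduced by Ozsv\'ath and Szab\'o \cite{OSzKnot} and, independently, by Rasmussen \cite{Ras}. Its basic version assigns to an oriented link $L\subset S^3$ a bigraded vector space $\HFK(L)$ over $\F=\Z/2\Z$, whose graded Euler characteristic recovers the Alexander polynomial. In this paper we retain only the \emph{$\delta$-grading}, which is the Alexander grading minus the Maslov grading.

Take a connected diagram $\DD$ of $L$ with a checkerboard coloring. Its \emph{black graph} has the black regions as vertices and the crossings as edges. Kauffman \cite{Kauffman} wrote the Alexander polynomial as a sum over the spanning trees of this graph. Ozsv\'ath and Szab\'o \cite{OSzAlt} found a Floer complex generated by the same trees, with a differential defined by holomorphic disks. Baldwin and Levine \cite{BL} then gave a completely explicit complex $(C^\Omega(\DD),\partial^\Omega)$ over the field $\FF=\F(T)$. It depends on $m$ marked points on $\DD$ and on a generic integer labeling $\Omega$ of the crossings, and it has a summand of dimension $2^{m-1}$ for each tree. Our purpose is to give a short proof of their theorem.

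\begin{theorem}[Baldwin--Levine]\label{thm:main}
Let $|L|$ be the number of components of $L$, and let $V=\F^2$, placed in degree zero. As $\delta$-graded vector spaces over $\FF$,
\[
H_*(C^\Omega(\DD),\partial^\Omega)\cong \HFK(L)\otimes_\F V^{\otimes(m-|L|)}\otimes_\F\FF .
\]
\end{theorem}

We also prove their more general version, with arbitrary generic weights (Theorem \ref{thm:general}).

The outline of the argument is that of \cite{BL}. One computes knot Floer homology from a cube of resolutions, twists the coefficients so that the disconnected resolutions become acyclic, and sees from the grading that $d_2$ is the only differential left in the spectral sequence. Three further ideas come from \cite{BL}: higher products in the cube vanish for degree reasons, the basepoint actions determine each component of $d_2$ up to a scalar, and the two-component unlink shows that the scalar is nonzero. Most of the original proof goes into three tasks, and we do each of them differently.

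The first and hardest is to find the scalars. Baldwin and Levine reduce each two-dimensional face of the cube to a genus three diagram, analyze triangles and quadrilaterals there, and then prove that the reductions of different faces are compatible. We use a planar diagram in which the Floer complex of a tree already is its summand of $C^\Omega(\DD)$, so no compatibility question arises. We treat the weights as indeterminates. Positivity of domains then shows that the scalar lies in both $\F(u_1)$ and $\F(u_2)$ for two independent monomials $u_1$ and $u_2$. Being nonzero, it equals $1$. No polygon contributing to $d_2$ has to be counted.

The second task is to show that the cube computes knot Floer homology. In \cite{BL} this is done one crossing at a time, using Manolescu's unoriented skein triangle \cite{Man}, whose proof counts quadrilaterals. We use Manolescu's three curves but not his theorem. We push one curve close to the union of the other two and treat all crossings at once with a filtration. This device is taken from the first proof of the surgery exact sequence \cite{OSzProperties}.

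The third task is to find the absolute grading. We read it off from the oriented resolution, with no computation involving Kauffman states.

Planar diagrams made of ovals appear in work of Beliakova \cite{Bel}, and chains of ovals are used for unlinks in \cite{BL}. Other proofs of the skein triangle were given by Wong \cite{Wong}, Zibrowius \cite{Zib} and Vela-Vick--Wong \cite{VW}, and related cubes were studied by Baldwin--Levine--Sarkar \cite{BLS} and Nahm \cite{Nahm}. We know of no other proof of Theorem \ref{thm:main} itself. Ours relies only on the foundational facts listed in Section \ref{sec:background}.

\subsection*{Organization}
Section \ref{sec:complex} defines the complex by a closed formula, and Section \ref{sec:background} fixes our conventions in Floer theory. Section \ref{sec:unlinks} introduces the planar diagrams and treats the individual resolutions. Section \ref{sec:cube} assembles these into a graded cube. Section \ref{sec:d2} identifies $d_2$ and completes the proof.

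\section{The spanning tree complex}\label{sec:complex}

Suppose that $\DD$ has $n$ crossings, of which $n_+$ are positive and $n_-$ negative. Choose marked points $p_1,\dots,p_m$, at least one on every edge. \emph{Direct} each edge so that black lies on its left; this is unrelated to the orientation of $L$. At each crossing, two opposite edges are incoming. The indices of the last marked points on these two edges are the \emph{special indices} of the crossing.

We always draw a crossing with its overstrand joining northwest to southeast. Its $0$-resolution then consists of two vertical arcs and its $1$-resolution of two horizontal arcs. Thus the oriented resolution of a positive crossing is its $1$-resolution. Call a crossing \emph{adding} if its $1$-resolution joins the black regions, and \emph{deleting} otherwise. A crossing is adding exactly when its incoming edges form the understrand.

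For $I\in\{0,1\}^n$, let $\DD_I$ be the corresponding resolution and put $|I|=\sum_j I_j$. Let $\TT$ be the set of $I$ for which $\DD_I$ is connected. Equivalently, $I\in\TT$ when the crossings at which $\DD_I$ joins black regions form a spanning tree.

A \emph{generic system of weights} $\rr$ assigns integers $r_i$ to the points $p_i$, with sum zero, so that every circle of every disconnected resolution has nonzero total weight. It determines a class $\omega_\rr\in H^2(S^3\setminus L;\Z)$, whose value on the torus around a component of $L$ is the total weight of that component.

The labeling $\Omega$ is \emph{generic} if its values satisfy no nontrivial linear relation with coefficients in $\{-1,0,1\}$. Given such an $\Omega$, place the weights $\Omega(j)$ and $-\Omega(j)$, in either order, on the first marked points of the two outgoing edges at the $j$th crossing, and give all other points weight zero. Call the result $\rr_\Omega$. The two points lie on the same strand of $L$, so $\omega_{\rr_\Omega}=0$. Any circle of a disconnected resolution abuts another circle at some crossing, and so contains exactly one of the two points there. Hence $\rr_\Omega$ is generic.

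Put $t_i=T^{r_i}$, and let $\Lambda$ be the exterior algebra on $y_1,\dots,y_m$. For $I\in\TT$, list the marked points along $\DD_I$ as $p_{\sigma(1)},\dots,p_{\sigma(m)}$, with $\sigma(1)=1$, and set
\[
\rho_I=\sum_{i=1}^m t_{\sigma(1)}\cdots t_{\sigma(i)}\,y_{\sigma(i)},\qquad \Lambda_I=\Lambda/(\rho_I).
\]
The monomials in $y_2,\dots,y_m$ form a basis of $\Lambda_I$.

Suppose that $I,J\in\TT$ and that $J$ is a \emph{double successor} of $I$, meaning that $I<J$ and $|J|=|I|+2$. Renumber the points so that $\sigma$ is the identity for $I$. Since $\DD_J$ is connected, the special indices of the two changed crossings interleave. Write them as $a<b<c<d$, where $a,c$ belong to the \emph{first} crossing and $b,d$ to the \emph{second}. All spanning trees have the same number of edges, so one of these crossings is adding and the other is deleting. Let $\nu=1$ if the first is adding, and $\nu=0$ otherwise.

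The two crossings cut $\DD_I$ into consecutive arcs $A,B,C,D$, where $p_1\in A$. The circle $\DD_J$ traverses them in the order $A,D,C,B$. Write $t_Z=\prod_{p_i\in Z}t_i$ for any part $Z$ of the diagram, and put
\[
s=t_1\cdots t_a,\qquad u_1=t_Bt_C,\qquad u_2=t_Ct_D,\qquad \kappa=\frac{t_C^{\,\nu}}{s(1+u_1)(1+u_2)}.
\]
Let $I^k$ be obtained from $I$ by changing only the $k$th of the two crossings. Then $B\cup C$ is a circle of $\DD_{I^1}$ and $C\cup D$ is a circle of $\DD_{I^2}$, so $u_1,u_2\ne1$. Finally, consider the contractions
\[
\iota_1=\frac{\partial}{\partial y_a}+\frac{\partial}{\partial y_c},\qquad
\iota_2=\frac{\partial}{\partial y_b}+\frac{\partial}{\partial y_d}
\]
of $\Lambda$. They satisfy
\begin{equation}\label{eq:iota}
\begin{aligned}
\iota_1\rho_I&=s(1+u_1),&\qquad \iota_2\rho_I&=s\,t_B(1+u_2),\\
\iota_1\rho_J&=s(1+u_2),& \iota_2\rho_J&=s\,t_D(1+u_1).
\end{aligned}
\end{equation}

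\begin{definition}\label{def:complex}
Let $C^\rr(\DD)=\bigoplus_{I\in\TT}\Lambda_I$, with $\Lambda_I$ in grading $(|I|-n_-)/2$. Let $\partial^\rr$ be the sum, over all double successor pairs, of the maps
\[
d_{I,J}\colon\Lambda_I\to\Lambda_J,\qquad d_{I,J}(v)=\kappa\,(1+\iota_1)(1+\iota_2)(\rho_Iv).
\]
These are well defined because $\rho_I^2=0$. For $\rr=\rr_\Omega$ we write $(C^\Omega(\DD),\partial^\Omega)$.
\end{definition}

\begin{remark}
This is the complex of \cite[Section 2]{BL}. There $d_{I,J}$ is a sum of four maps $d^{1,1}$, $d^{1,2}$, $d^{2,1}$, $d^{2,2}$, specified by a recursion and by the respective values
\[
0,\qquad \frac{t_C^{\,\nu}}{1+u_2},\qquad \frac{t_Bt_C^{\,\nu}}{1+u_1},\qquad \kappa\rho_I
\]
at $1$. Our four terms $\kappa\iota_1\iota_2(\rho_Iv)$, $\kappa\iota_1(\rho_Iv)$, $\kappa\iota_2(\rho_Iv)$, $\kappa\rho_Iv$ take these values by \eqref{eq:iota}, and the recursion is the Leibniz rule.
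\end{remark}

Since $\omega_{\rr_\Omega}=0$, Theorem \ref{thm:main} is a special case of the following statement.

\begin{theorem}[Baldwin--Levine]\label{thm:general}
For every generic $\rr$, the map $\partial^\rr$ is a differential, and
\[
H_*(C^\rr(\DD),\partial^\rr)\cong\underline{\HFK}(L,\omega_\rr;\FF)\otimes_\F V^{\otimes(m-|L|)}
\]
as $\delta$-graded vector spaces, where $\underline{\HFK}$ denotes knot Floer homology twisted by $\omega_\rr$.
\end{theorem}

We may assume that \emph{the index $1$ is not special}. Indeed, insert a point $p_0$ of weight zero just before $p_1$ and use it as the starting point. This replaces each $\rho_I$ by $y_0+\rho_I$. The substitution $y_1\mapsto y_1+t_1^{-1}y_0$ has the same effect and commutes with all the contractions. So inserting $p_0$ tensors both sides of Theorem \ref{thm:general} with $V$, and this factor can be cancelled.

\section{Background on knot Floer homology}\label{sec:background}

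\subsection{Polygons and twisted coefficients}
Our Heegaard surface is $\Sigma=\mathbb R^2\cup\{\infty\}$, with basepoints $\OO=\{O_1,\dots,O_m\}$ and $\XX=\{X_1,\dots,X_m\}$ and twisting points $z_1,\dots,z_m$. A \emph{system} is a set of $m-1$ disjoint circles with two basepoints in each complementary component. An ordered pair of systems describes a link: join the paired basepoints within these components, and push the arcs of the first system above the plane and those of the second below it. As usual, $\Sigma$ is oriented as the boundary of the first handlebody. So in pictures drawn from above, the side of a bigon on the first system runs clockwise from input to output, and the sides of a triangle for $(\et_0,\et_1,\et_2)$ occur in counterclockwise order.

Until the final proof, $t_1,\dots,t_m$ may be any units in a commutative $\F$-algebra $\Bbbk$, over which we also form $\Lambda_I$. The universal field of this kind is $\K=\F(t_1,\dots,t_m)$. A domain $\phi$ has \emph{weight} $\prod_i t_i^{n_{z_i}(\phi)}$. We write $\mu(\phi)$ for its Maslov index and $P(\phi)$ for its total multiplicity at the basepoints. A collection of systems is \emph{admissible} if no nonzero, nonnegative periodic domain avoids the basepoints. Let $\CF(\et,\et')$ be the Floer complex over $\Bbbk$ and $\HF(\et,\et')$ its homology. For admissible collections we use the following standard facts \cite{OSz3,OSzDouble,OSzLink,Lip,MOS}; for twisted coefficients see \cite{OSzProperties,JZ}.

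\begin{enumerate}
\item[(H1)] Weighted counts of holomorphic $(k+1)$-gons with $\mu=2-k$ that avoid the basepoints define maps
\[
F\colon\CF(\et_0,\et_1)\otimes\dots\otimes\CF(\et_{k-1},\et_k)\to\CF(\et_0,\et_k)
\]
satisfying the $A_\infty$ relations. For $k=1$ this is the differential $\partial$, and for $k=2$ we call it the product. Only nonnegative domains contribute.
\item[(H2)] A disjoint union of embedded triangles counts once in the product. If every region that may be covered is a bigon or a rectangle, then $\partial$ counts empty embedded bigons and rectangles \cite{SW}. If the curves lie in disjoint disks whose complement may not be covered, then the complexes and products are tensor products of local ones.
\item[(H3)] If $\et$ and $\et'$ differ by isotopies and handleslides missing the basepoints and twisting points, then multiplication on either side by the top class of $\HF(\et,\et')$ is a grading-preserving isomorphism on homology.
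\item[(H4)] Let $\Bbbk$ be a field and let $(\et,\et')$ describe $L$. The weights of the periodic domains avoiding the basepoints define a homomorphism $H_2(S^3\setminus L)\to\Bbbk^\times$. Then $\HF(\et,\et')$ is the knot Floer homology of $L$ twisted by this homomorphism, tensored with $V^{\otimes(m-|L|)}$. In particular, it does not otherwise depend on the diagram.
\end{enumerate}

If all the periodic domains allowed in a Floer complex have weight $1$, then the weight of a disk depends only on its endpoints, and rescaling the generators removes the twisting.

\subsection{Gradings and the basepoint action}
Let $\w$ be a set of $m$ basepoints and $\bar\w$ its complement. A system is \emph{compatible} with $\w$ if each complementary component contains one point of $\w$. Two such systems, with the basepoints $\w$ alone, form a Heegaard diagram of $S^3$, whose untwisted Floer homology has dimension $2^{m-1}$. Normalize its Maslov grading $M_\w$ so that the top class has degree $0$. The product of top classes is the top class. Hence any polygon $\phi$ between compatible systems, with inputs $\x_i$ and output $\y$, satisfies
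\begin{equation}\label{eq:maslov}
M_\w(\y)=\sum M_\w(\x_i)-\mu(\phi)+2n_\w(\phi).
\end{equation}
The grading $\delta_\w=-(M_\w+M_{\bar\w})/2$ therefore obeys the rule
\begin{equation}\label{eq:delta}
\delta(\y)=\sum\delta(\x_i)+\mu(\phi)-P(\phi).
\end{equation}
The choice of $\w$ orients the link described by two compatible systems, and the $\delta$-grading of its knot Floer homology is $\delta_\w-(m-1)/2$. This is the normalization of \cite{OSzKnot,BL}, in which the two-component unlink lies in gradings $\pm1/2$. We abbreviate $M_\OO$ to $M$.

If all the systems are compatible with $\OO$, we may let polygons cover $\XX$, with the additional weight $\prod_iU_i^{n_{X_i}(\phi)}$ for new variables $U_i$. The sums are finite because \eqref{eq:delta} fixes $P(\phi)$, and (H1) and (H2) continue to hold. The coefficient of $U_i$ in $\partial$ is the $i$th \emph{basepoint action}. We set all $U_i=0$ except where we say otherwise.

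\section{Planar unknots and unlinks}\label{sec:unlinks}

Replace each crossing of $\DD$ by a small square, with the four edges ending at its vertices. Place $O_i$ just before $p_i$ and $X_i$ just after it, using the vertices of the squares as the first and last basepoints on each edge. Then $\DD_I$ is a union of \emph{$\alpha$-arcs}, running from $O_i$ through $p_i$ to $X_i$, and \emph{$\beta$-arcs}, running from each point of $\XX$ to the next point of $\OO$. The $\beta$-arcs at a crossing are two opposite sides of the square.

The \emph{oval} of an arc is the boundary of a thin neighborhood of it. We make the $\alpha$-ovals much thinner than the $\beta$-ovals, and we arrange that the ovals of two arcs meet twice near each common endpoint; see Figure \ref{fig:crossing}(a). Discard the two arcs with an endpoint at $X_1$, which do not depend on $I$ because $1$ is not special. The ovals of the remaining arcs form systems $\al=\{\alpha_2,\dots,\alpha_m\}$ and $\be_I$, which describe $\DD_I$. Whenever a curve occurs in several systems, we use small Hamiltonian translates of it, called \emph{parallel} curves, which meet pairwise in two points. Admissibility is checked in Section \ref{sec:curves}.

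The two tips of $\alpha_i$ divide it into a side facing a black region and a side facing a white region. Accordingly, we call each intersection point on $\alpha_i$ \emph{black} or \emph{white}. Put $z_i$ just outside the tip of $\alpha_i$ at $O_i$, and let $z_1=O_1$. No curve but $\alpha_i$ will ever separate $z_i$ from $O_i$. Thus all counts not involving $\al$ are untwisted.

Let $\be$ be any system that separates no $z_i$ from $O_i$, and let $Z$ be a component of the link of $(\al,\be)$ with $p_1\notin Z$. The torus around $Z$ corresponds to the sum of the components of $\Sigma\setminus\be$ containing basepoints of $Z$, minus the like sum for $\al$. This periodic domain has weight $t_Z$. In particular, $t_i=T^{r_i}$ gives the twisting by $\omega_\rr$ when the link is $L$.

\begin{lemma}\label{lem:split}
If $\Bbbk$ is a field, $Z$ is split from the rest of the link, and $t_Z\ne1$, then $\HF(\al,\be)=0$.
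\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:split}]
By (H4), we may use a connected sum of diagrams for $Z$ and for the rest of the link, formed at regions containing basepoints, with one curve of each system encircling the neck. We let these two curves meet twice. They bound two bigons, whose difference represents the splitting sphere and so has weight $t_Z^{\pm1}$. The complex therefore has the acyclic tensor factor $\Bbbk\xrightarrow{1+t_Z}\Bbbk$.
\end{proof}

\begin{lemma}\label{lem:unknot}
Let $I\in\TT$. Send each generator of $\CF(\al,\be_I)$ to the product of those $y_i$ for which its coordinate on $\alpha_i$ is white. This identifies $\CF(\al,\be_I)$ with $\Lambda_I$, and $-M$ with the exterior degree. The complex lies in $\delta$-grading $0$, and with the variables $U_i$ its differential is multiplication by $\sum_{i=1}^mU_iy_i$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:unknot}]
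It suffices to work over $\K$. Number the marked points along $\DD_I$. The ovals form an open chain beginning with $\alpha_2$, and the region outside the chain contains $X_1$. Proceeding along the chain, we see that a generator consists of one corner of the bigon around $X_i$ for each $i\ge2$. This gives the identification with $\Lambda_I$. Each such bigon runs from its black corner to its white corner, lowering $M$ by one and preserving $\delta$. So all generators have the same $\delta$-grading, which is $0$ since the link is an unknot. By \eqref{eq:delta}, $\partial=\sum U_i\Psi_i$ for some maps $\Psi_i$.

A nonnegative domain that avoids $\OO$ and $X_1$ vanishes outside the chain. It has no corner on a bigon around a point of $\OO$, so it also vanishes in the two regions adjacent to any such bigon. It is thus a sum of bigons around points of $\XX$. Hence $\Psi_i=y_i$ for $i\ge2$.

Now specialize to $U_i=t_1\cdots t_i$. The periodic domains avoiding $\OO$ are generated by the differences between the components of $\Sigma\setminus\be_I$ and of $\Sigma\setminus\al$ containing $O_i$, for $i\ge2$. These have weight $U_{i-1}t_i/U_i=1$. So the specialized complex is isomorphic to the untwisted complex of $S^3$, whose homology has dimension $2^{m-1}$. This is the number of generators, so the differential vanishes. It follows that $M(1)=0$ and that $\sum_i t_1\cdots t_i\Psi_i=0$. Comparing with $\rho_I$ gives $\Psi_1=y_1$.
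\end{proof}

\section{The cube of resolutions}\label{sec:cube}

\subsection{The curves at a crossing}\label{sec:curves}
Name the ovals of the sides of a square $\mathsf W,\mathsf E,\mathsf S,\mathsf N$. The $0$-resolution uses $\mathsf W$ and $\mathsf E$, and the $1$-resolution uses $\mathsf S$ and $\mathsf N$. At each vertex two ovals meet, in an \emph{inner} point $i$ and an \emph{outer} point $o$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.25]
\begin{scope}
\draw[gray,dotted] (-1,-1) rectangle (1,1);
\draw[blue,thick] (-1,0) ellipse (0.55 and 1.25);
\draw[blue,thick] (1,0) ellipse (0.55 and 1.25);
\draw[green!50!black,thick] (0,-1) ellipse (1.25 and 0.55);
\draw[green!50!black,thick] (0,1) ellipse (1.25 and 0.55);
\foreach \q in {45,135,225,315}{
  \draw[red,rotate=\q] (2.4,0.1) -- (1.414,0.1) arc (90:270:0.1) -- (2.4,-0.1);
  \fill (\q:1.414) circle (0.035);}
\node at (-1.25,0) {$\mathsf W$}; \node at (1.25,0) {$\mathsf E$};
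\node at (0,-1.25) {$\mathsf S$}; \node at (0,1.25) {$\mathsf N$};
\draw[fill=white] (-0.495,-0.495) circle (0.04);
\draw[fill=white] (-1.181,-1.181) circle (0.04);
\node at (-0.33,-0.3) {\small $i$};
\node at (-1.32,-1.32) {\scriptsize $o$};
\node at (0,-2.4) {(a)};
\end{scope}
\begin{scope}[xshift=5cm]
\fill[gray!25,even odd rule] (165:0.6) circle (1) (285:0.6) circle (1) (45:0.6) circle (1);
\draw[blue,thick] (165:0.6) circle (1);
\draw[green!50!black,thick] (285:0.6) circle (1);
\draw[violet,thick] (45:0.6) circle (1);
\draw[thick] (0,0) circle (2.1);
\foreach \q in {105,225,345}{\fill (\q:0.75) circle (0.04);}
\fill (45:1.85) circle (0.04);
\node at (165:1.83) {$\gamma^0$};
\node at (285:1.83) {$\gamma^1$};
\node at (15:1.8) {$\gamma^\infty$};
\node at (135:2.3) {$\zeta$};
\node at (0,-2.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The four $\beta$-ovals at a crossing, and the tips of the $\alpha$-ovals. (b) The auxiliary curves, up to a deformation of the picture, before the shaded triangles are made thin. In both pictures the black dots are the vertices of the square.}
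\label{fig:crossing}
\end{figure}

\begin{lemma}\label{lem:local}
The cycles of lowest $\delta$-grading in the local complex of $(\{\mathsf W,\mathsf E\},\{\mathsf S,\mathsf N\})$ have an $M$-homogeneous basis $\Theta^+,\Theta^-$. If $a,c$ are the special indices of the crossing, then with the variables $U_i$ we have
\[
\partial\Theta^+=(U_a+U_c)\Theta^-,\qquad\partial\Theta^-=0.
\]
One of the two, which we call $\Theta^{\rm out}$, is a single generator consisting of outer points. It is $\Theta^-$ at an adding crossing and $\Theta^+$ at a deleting crossing.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local}]
There are four generators $ii,io,oi,oo$ at the southwest and northeast vertices, and four generators $ii',io',oi',oo'$ at the other two. Within each quadruple, the generators are connected by bigons covering one basepoint, so $\delta$ is constant. The central region is a rectangle from $ii$ to $ii'$, so the first quadruple has the lower grading.

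The rectangles avoiding the basepoints are the unions of the central region with none, one, or an opposite pair of its four neighbors. By (H2),
\[
\partial(ii)=ii',\qquad\partial(io)=\partial(oi)=io'+oi',\qquad\partial(oo)=oo'+oo'=0.
\]
The lowest cycles are therefore spanned by $oo$ and $io+oi$.

By \eqref{eq:delta}, the terms involving the $U_i$ stay within the first quadruple, so they come from bigons. At the southwest or northeast vertex, one bigon runs from $i$ to $o$ and covers that vertex. Two bigons run from $o$ to $i$, and they cover the northwest and southeast vertices respectively. At an adding crossing, $X_a$ and $X_c$ are the southwest and northeast vertices, and we take $\Theta^+=io+oi$ and $\Theta^-=oo$. At a deleting crossing they are the other two vertices, and we take $\Theta^+=oo$ and $\Theta^-=io+oi$.
\end{proof}

To relate the resolutions to $L$, we need four auxiliary curves at each crossing. Let $\gamma^0=\mathsf W$, and let $\gamma^\infty$ be the oval of the diagonal from northwest to southeast. Push a copy of $\mathsf S$ across the point of $\gamma^0\cap\gamma^\infty$ that lies inside the square. The three curves now form the Venn diagram of Figure \ref{fig:crossing}(b), which is the configuration of \cite{Man}. Four of its regions contain basepoints. The other four are triangles with sides on $\gamma^0,\gamma^1,\gamma^\infty$ in counterclockwise order, where $\gamma^1$ is the copy of $\mathsf S$. Each arc of the diagram borders exactly one of these triangles, and each intersection point is a corner of exactly two. Make the four triangles thin by pushing the $\gamma^1$ side of each close to its other two sides.

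Finally, let $\zeta$ be a circle enclosing the three curves $\gamma^*$ and the four vertices. Choose it so that each of $\zeta,\mathsf N,\mathsf E$ encloses a point enclosed by no other curve at this crossing. Define $\be'_I$ like $\be_I$, but with the pair $\{\gamma^{I_j},\zeta\}$ at the $j$th crossing. It differs from $\be_I$ by isotopies and one handleslide at each crossing. Define $\be_\infty$ by using $\{\gamma^\infty,\zeta\}$ at every crossing. Then $(\al,\be_\infty)$ describes $L$.

The collection of all these systems is admissible. To see this, write a nonnegative periodic domain avoiding the basepoints as a combination of the disks enclosed by the curves. The coefficient of $\alpha_i$ equals the multiplicity at $p_i$, and also minus the multiplicity at $z_i$, so it is zero. The total coefficients of $\zeta$, $\mathsf N$ and $\mathsf E$ are nonnegative and add up to the multiplicity at the northeast vertex, so they are zero. The other basepoints then force the total coefficient of every isotopy class of curves to vanish. Isotopic curves enclose equal areas; for $\gamma^1$ and $\mathsf S$ we arrange this by changing the area form away from the curves. So the domain has area zero, and it vanishes.

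\subsection{The $\delta$-gradings}
All our systems other than $\be_\infty$ are compatible with $\OO$. We grade the complexes between them by $\delta_\OO$, subtracting $(m-1)/2$ when the first system is $\al$. We give $\CF(\al,\be_\infty)$ the $\delta$-grading of the oriented link $L$.

On the sphere, any choice of corners is realized by a polygon. Moreover, the periodic domains are generated by the complementary components of the individual systems, each of which has $\mu=P=2$. So $\mu(\phi)-P(\phi)$ depends only on the corners of $\phi$. We may therefore grade $\CF(\be'_I,\be_\infty)$ by imposing \eqref{eq:delta} on the triangles for $(\al,\be'_I,\be_\infty)$. The two ways of splitting a quadrilateral for $(\al,\be'_I,\be'_J,\be_\infty)$ show that \eqref{eq:delta} holds for $(\be'_I,\be'_J,\be_\infty)$ too. By additivity it holds for all the polygons considered below.

\begin{lemma}\label{lem:degrees}
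Let $I<J$ and $k=|J|-|I|$.
\begin{enumerate}
\item The lowest $\delta$-grading in each of $\CF(\be_I,\be_J)$, $\CF(\be'_I,\be'_J)$ and $\HF(\be_I,\be'_J)$ is $k/2$. If $k=1$, then in each case the homology in this grading has a basis of two elements, with $M=0$ and $M=-1$.
\item For every $I$, the lowest $\delta$-grading in $\CF(\be'_I,\be_\infty)$ is $(n+n_+-|I|)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:degrees}]
The diagram $(\be'_I,\be'_J)$ consists of $m-1$ disjoint pairs of curves, each pair meeting twice. The two points of a parallel pair contribute $(0,0)$ and $(-1,-1)$ to $(M_\OO,M_\XX)$. Those of any other pair contribute $(0,-1)$ and $(-1,0)$. This proves (1) for the primed systems. By (H3) it holds for the other two pairs on homology. For $(\be_I,\be_J)$ it also holds on the chain level, since each local factor has homology in its lowest grading.

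For (2), first let $\DD_I$ be the oriented resolution, so that $|I|=n_+$. The orientation of $L$ gives a set $\w$ with which $\al$, $\be'_I$ and $\be_\infty$ are all compatible. On $\CF(\al,\be'_I)$, the gradings $\delta_\w$ and $\delta_\OO$ differ by a constant. As observed in \cite{BL}, the constant is zero, because the untwisted graded homology of an unlink is nonzero and independent of its orientation. So our grading on $\CF(\be'_I,\be_\infty)$ is $\delta_\w$. By the count in the previous paragraph, its lowest value is $n/2$, as claimed.

For any $I<J$, there is a triangle for $(\be'_I,\be'_J,\be_\infty)$ with $\mu=P=0$ whose three corners are lowest generators. It uses a shaded triangle at each crossing where $I_j<J_j$, and thin triangles between parallel curves elsewhere. By (1) and \eqref{eq:delta}, the lowest grading of $\CF(\be'_I,\be_\infty)$ plus $|I|/2$ is therefore independent of $I$.
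\end{proof}

\subsection{Construction of the cube}\label{sec:construction}
Recall that a \emph{twisted complex} is a finite, partially ordered family of systems $\et_p$, with chains $\theta_{pq}\in\CF(\et_p,\et_q)$ for $p<q$, such that
\begin{equation}\label{eq:mc}
\sum_{p=q_0<\dots<q_k=q}F(\theta_{q_0q_1},\dots,\theta_{q_{k-1}q_k})=0\qquad\text{for all }p<q.
\end{equation}
By the $A_\infty$ relations, $\bigoplus_p\CF(\al,\et_p)$ is then a chain complex. Its differential is the sum of all the maps $F(\,\cdot\,,\theta_{q_0q_1},\dots,\theta_{q_{k-1}q_k})$ with $k\ge0$.

For an edge $I<J$ of the cube $\{0,1\}^n$, regard $\Theta^\pm$ as elements of $\CF(\be_I,\be_J)$ by adjoining the point of lowest $\delta$-grading on each parallel pair. By Lemmas \ref{lem:local} and \ref{lem:degrees}, $M(\Theta^+)=0$ and $M(\Theta^-)=-1$. Label each edge by $\Theta=\Theta^++\Theta^-$, and all other pairs by zero.

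We check \eqref{eq:mc}. By (H3), the local product with the top class of a parallel copy fixes $\Theta^+$ and $\Theta^-$, since each is the only nonzero cycle over $\F$ in its bigrading. So if $\theta_1$ and $\theta_2$ are combinations of the $\Theta^\pm$ at two different crossings, then (H2) gives
\begin{equation}\label{eq:commute}
F(\theta_1,\theta_2)=F(\theta_2,\theta_1)
\end{equation}
around each face of the cube. This remains true with the variables $U_i$, because the output of a triangle with $P>0$ would lie below the lowest grading. For the same reason, $F$ vanishes on three or more edge labels. Thus we have a twisted complex. Let
\[
\CC=\bigoplus_{I\in\{0,1\}^n}\CF(\al,\be_I)
\]
be the resulting chain complex, graded by $\delta+(|I|-n_-)/2$. A term of its differential that uses $k$ edges changes $\delta$ by $k/2+1-k$. So the differential has degree $1$.

\begin{theorem}\label{thm:cube}
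There is a grading-preserving quasi-isomorphism $\CC\to\CF(\al,\be_\infty)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Define a complex $\CC'$ in the same way from the systems $\be'_I$, labeling each edge by the sum $\Theta'$ of the two lowest generators. We construct quasi-isomorphisms $\CC\to\CC'\to\CF(\al,\be_\infty)$.

\smallskip
\emph{The map $\CC\to\CC'$.} This is the usual filling argument for hypercubes; compare \cite{MO}. We join the two twisted complexes by chains $e_{IJ}\in\CF(\be_I,\be'_J)$ over $\F$, for $I\le J$, of grading $-k/2$, where $k=|J|-|I|$. Let $e_{II}$ represent the top class. Inductively, \eqref{eq:mc} requires $\partial e_{IJ}$ to equal a cycle of grading $1-k/2$ made from the chains already chosen. For $k=1$, this cycle is $F(\Theta,e_{JJ})+F(e_{II},\Theta')$. It is a boundary, since by (H3) both terms represent the sum of the two basis elements in Lemma \ref{lem:degrees}(1). For $k\ge2$ it is a boundary because $1-k/2<k/2$. The resulting chain map preserves the grading and the filtration by $|I|$. By (H3), it is a quasi-isomorphism on each summand of the associated graded complex.

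\smallskip
\emph{The map $\CC'\to\CF(\al,\be_\infty)$.} Append $\be_\infty$ to the primed cube as a last vertex. Label the edge to it from $\be'_{(1,\dots,1)}$ by the sum of all $2^n$ lowest generators. The product of $\Theta'$ with this label is zero, because each point of $\gamma^0\cap\gamma^\infty$ is a corner of two shaded triangles. Longer products vanish by Lemma \ref{lem:degrees}. So we again have a twisted complex, and its chain complex is the cone of a map $\CC'\to\CF(\al,\be_\infty)$. On the summand indexed by $I$, with $k=n-|I|$, this map changes $\delta$ by
\[
k/2+n_+/2-k=(|I|-n_-)/2 .
\]
Hence it preserves the grading. It remains to show that the cone is acyclic.

Let $\NN$ be a thin neighborhood of the curves of $\be'_{(0,\dots,0)}$ and $\be_\infty$. We take it to contain all the primed systems and all the thin triangles. Each component of $\Sigma\setminus\NN$ contains a basepoint, and $\al$ crosses $\NN$ in short arcs. Define the \emph{position} of a generator to be the set of short arcs containing its coordinates. A domain supported in $\NN$ does not change the position.

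Consider a sequence of domains contributing to the differential that leads from position to position and returns to its start. Let $\phi$ be their sum. Outside $\NN$, the boundary of $\phi$ agrees with that of $\sum k_iE_i$ for some integers $k_i$, where $E_i$ is the disk enclosed by $\alpha_i$. So $\phi-\sum k_iE_i$ is constant on each component of $\Sigma\setminus\NN$. Comparing $p_i$ with $X_1$ gives $n_{p_i}(\phi)=k_i$, and comparing $z_i$ with $O_i$ gives $n_{z_i}(\phi)=-k_i$. Thus all $k_i=0$, and $\phi$ vanishes outside $\NN$. So does each of its nonnegative summands. We can therefore order the positions so that the differential is block triangular, with diagonal blocks that count only domains in $\NN$.

Fix a position. At the $j$th crossing it has exactly one short arc meeting $\gamma^1$. This arc cuts across a thin triangle, and so it also meets exactly one of $\gamma^0$ and $\gamma^\infty$. Let $S$ be the set of $j$ for which it meets $\gamma^0$. If $S\neq\varnothing$, the block has one generator for each $I$ with $I_j=1$ for all $j\notin S$. If $S=\varnothing$, it has one generator for $(1,\dots,1)$ and one for $\infty$. In either case the generators form a cube of positive dimension.

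Along each edge of this cube, the short arcs cut off a disjoint union of embedded triangles of weight $1$, one for each coordinate. No other domain in $\NN$ contributes: it would differ from this one by a periodic domain between parallel curves, and would have a negative multiplicity. So every edge map is an isomorphism. Each block is therefore acyclic, and so is the cone.
\end{proof}

\section{The $d_2$ differential}\label{sec:d2}

Filter $\CC$ by $|I|$, working either over $\K$ or over $\FF$ with $t_i=T^{r_i}$ for a generic $\rr$. By Lemmas \ref{lem:split} and \ref{lem:unknot}, the $E_1$ page is $\bigoplus_{I\in\TT}\Lambda_I$, with $\Lambda_I$ in grading $(|I|-n_-)/2$. The differential $d_k$ raises $|I|$ by $k$ and the grading by $1$. So only $d_2$ can be nonzero.

Fix a double successor pair $I<J$, with the notation of Section \ref{sec:complex}. Let $R$ be the localization of $\F[t_1,\dots,t_m,U_1,\dots,U_m]$ at the kernel of the map to $\FF$ given by $t_i\mapsto T^{r_i}$ and $U_i\mapsto0$. Over $R$, the two complexes $\CF(\al,\be_{I^k})$ are finite, free and graded by $M$. They are acyclic over the residue field by Lemma \ref{lem:split}. Hence they have contracting homotopies $h$, which raise $M$ by one. For combinations $\theta_1$ and $\theta_2$ of the $\Theta^\pm$ at the first and second crossing, define $g(\theta_1,\theta_2)\colon\Lambda_I\to\Lambda_J$ by
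\begin{equation}\label{eq:g}
\begin{aligned}
g(\theta_1,\theta_2)(v)={}&F(v,\theta_1,\theta_2)+F(hF(v,\theta_1),\theta_2)\\
&+F(v,\theta_2,\theta_1)+F(hF(v,\theta_2),\theta_1).
\end{aligned}
\end{equation}
Write $g_0$ for $g$ with all $U_i=0$. Its entries lie in $\K$ and can be specialized to $\FF$. Over either field, $g_0$ is independent of the choice of $h$, because the differentials of $\Lambda_I$ and $\Lambda_J$ vanish. By the definition of the spectral sequence, $g_0(\Theta,\Theta)$ is the component of $d_2$ from $\Lambda_I$ to $\Lambda_J$. We compute it over $\K$.

\subsection{Commutation with the basepoint action}
Adjoin variables $\epsilon_1,\epsilon_2$ with $\epsilon_k^2=0$. The map
\[
G=g_0(\Theta^-+\epsilon_1\Theta^+,\ \Theta^-+\epsilon_2\Theta^+)\colon\Lambda_I\to\Lambda_J[\epsilon_1,\epsilon_2]
\]
has the four maps $g_0(\Theta^\pm,\Theta^\pm)$ as its coefficients.

\begin{proposition}\label{prop:scalar}
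There is a scalar $\lambda\in\K$ such that, for all $v\in\Lambda_I$,
\[
G(v)=\lambda\kappa\,(1+\epsilon_1\iota_1)(1+\epsilon_2\iota_2)(\rho_Iv).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
By the $A_\infty$ relations and the identity $\partial h+h\partial=1$, the first line of \eqref{eq:g} satisfies the Leibniz rule in $v,\theta_1,\theta_2$ up to the error $F(v,F(\theta_1,\theta_2))$. By \eqref{eq:commute}, the second line has the same error. Hence
\[
\partial\circ g(\theta_1,\theta_2)+g(\theta_1,\theta_2)\circ\partial=g(\partial\theta_1,\theta_2)+g(\theta_1,\partial\theta_2).
\]
Take $\theta_k=\Theta^-+\epsilon_k\Theta^+$. Lemma \ref{lem:local} gives $\partial\theta_1=(U_a+U_c)\epsilon_1\theta_1$ and $\partial\theta_2=(U_b+U_d)\epsilon_2\theta_2$. Using Lemma \ref{lem:unknot} and comparing the terms linear in $U_i$, we obtain
\[
G(y_iv)=\tau(y_i)\,G(v),\qquad\text{where }\tau=(1+\epsilon_1\iota_1)(1+\epsilon_2\iota_2).
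\]
Since the $\iota_k$ are derivations, $\tau$ is an algebra homomorphism on $\Lambda$. Thus $G(v)=\tau(v)G(1)$ for all $v\in\Lambda$. In particular, $\tau(\rho_I)G(1)=0$.

Regard $\Lambda_J[\epsilon_1,\epsilon_2]$ as an exterior algebra in which the $\epsilon_k$ have degree one. By \eqref{eq:maslov}, for homogeneous $\theta_1$ and $\theta_2$ the map $g_0(\theta_1,\theta_2)$ changes $M$ by $M(\theta_1)+M(\theta_2)+1$. So $G(1)$ has degree one. So does $\tau(\rho_I)$, which is nonzero by \eqref{eq:iota}. Two vectors with zero exterior product are proportional, so $G(1)=\lambda\kappa\,\tau(\rho_I)$ for some $\lambda$.
\end{proof}

Adding the four coefficients gives $g_0(\Theta,\Theta)=\lambda\,d_{I,J}$. It remains to show that $\lambda=1$.

\subsection{Determination of the scalar}
Let $\DD'$ be the diagram that keeps our two crossings and resolves the others as in $\DD_I$. Its edges are $A,B,C,D$. Its four regions are bounded by $A\cup B$, $B\cup C$, $C\cup D$ and $D\cup A$, and they alternate in color in this order. The region bounded by $B\cup C$ is white exactly when $\nu=1$, since adding an edge to a spanning tree cuts off a white region. Accordingly, put
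\[
(u_{\rm white},u_{\rm black})=\begin{cases}(u_1,u_2)&\text{if }\nu=1,\\ (u_2,u_1)&\text{if }\nu=0.\end{cases}
\]

\begin{lemma}\label{lem:color}
Consider the systems $\al,\be_I,\be_{I^1},\be_{I^2},\be_J$. Let $\phi$ be a nonnegative domain, avoiding the basepoints, that contributes $\y$ to one of $\partial\x$, $F(\x,\Theta^{\rm out})$ or $F(\x,\Theta^{\rm out},\Theta^{\rm out})$, where $\x$ and $\y$ are generators on $\al$. Then $\x$ and $\y$ have the same number of white coordinates. If all their coordinates are black, the weight of $\phi$ is a power of $u_{\rm white}$. If all are white, it is a power of $u_{\rm black}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:color}]
For a basepoint $Q$, let $e(Q)\ge0$ be the multiplicity of $\phi$ just outside the tip of the $\alpha$-oval at $Q$, and put $e(O_1)=e(X_1)=0$. The weight of $\phi$ is $\prod_i t_i^{e(O_i)}$. We make three observations.

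\begin{enumerate}
\item[(i)] If a $\beta$-arc is not a side of one of the two squares, then $e$ has the same value at its two ends. Indeed, the two points at which $e$ is measured lie in the same region.

\item[(ii)] At each of the two squares, the sum of $e$ over the two $\XX$ vertices equals the sum over the two $\OO$ vertices. To see this, treat each family of parallel ovals as a single oval. The corners of $\phi$ then lie on $\al$ or at outer points. So along the part of an oval inside the square, the multiplicity of $\phi$ jumps by a constant amount. The value of $e$ at a vertex is the multiplicity of the central region plus the jumps of the two ovals at that vertex. Each pair of opposite vertices involves each oval once.

\item[(iii)] On leaving the disk enclosed by $\alpha_i$, the multiplicity of $\phi$ jumps by $e(O_i)$ at one tip and by $e(X_i)$ at the other. Along the white side of $\alpha_i$, this jump changes only at white coordinates of $\x$ and $\y$, and there by opposite units. So $e(X_i)-e(O_i)$ is the change from $\x$ to $\y$ in the number of white coordinates on $\alpha_i$, up to a sign independent of $i$.
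\end{enumerate}

By (i) and (ii), $\sum e(X_i)=\sum e(O_i)$. With (iii), this proves the first claim.

Suppose now that all coordinates are black. By (i) and (iii), $e$ takes constant values $e_A,e_B,e_C,e_D$ on the four edges of $\DD'$. Here $e_A=0$ because $p_1\in A$, and then $e_C=e_B+e_D$ by (ii). So $\phi$ has weight $u_1^{e_B}u_2^{e_D}$.

The jump across the white side of each $\alpha_i$ is also $e(O_i)$, and the multiplicity inside $\alpha_i$ is nonnegative. So the value of $e$ on an edge is at most the multiplicity of $\phi$ in the adjacent white region, away from the ovals. The regions bounded by $A\cup B$ and $D\cup A$ have multiplicity zero there, since no curve separates them from $X_1$. If $\nu=1$, the second of these regions is white, so $e_D=0$. If $\nu=0$, the first is white, so $e_B=0$. In both cases the weight is a power of $u_{\rm white}$. Exchanging the colors proves the last claim.
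\end{proof}

\begin{proposition}\label{prop:one}
The scalar $\lambda$ equals $1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $\iota$ be the contraction of the deleting crossing, so that $\iota=\iota_2$ if $\nu=1$ and $\iota=\iota_1$ if $\nu=0$. By Lemma \ref{lem:local} and Proposition \ref{prop:scalar},
\[
g_0(\Theta^{\rm out},\Theta^{\rm out})(v)=\lambda\kappa\,\iota(\rho_Iv).
\]
This map multiplies the all-black generator $1$ by $\lambda\kappa\,\iota(\rho_I)$. It multiplies the all-white generator $Y=y_2\cdots y_m$ by $\lambda\kappa\,\iota(\rho_J)$, because $\rho_IY=\rho_JY$ in $\Lambda$ and $\iota(\rho_JY)=\iota(\rho_J)Y$ in $\Lambda_J$. By \eqref{eq:iota}, these two coefficients are
\begin{equation}\label{eq:two}
\lambda\,\frac{u_{\rm white}^{\,\nu}}{1+u_{\rm white}}\qquad\text{and}\qquad\lambda\,\frac{u_{\rm black}^{\,\nu}}{1+u_{\rm black}}.
\end{equation}

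By Lemma \ref{lem:color}, the all-black generators span a direct summand of each of the four complexes of the face. The polygon maps in \eqref{eq:g}, with $\theta_1=\theta_2=\Theta^{\rm out}$, preserve these summands. On them, the differentials and polygon maps have entries in the field $\F(u_{\rm white})$, so we may choose $h$ there with entries in the same field. Hence the first coefficient in \eqref{eq:two} lies in $\F(u_{\rm white})$. In the same way, the second lies in $\F(u_{\rm black})$. Since $t_Bt_C$ and $t_Ct_D$ are algebraically independent in $\K$,
\[
\lambda\in\F(u_1)\cap\F(u_2)=\F .
\]

To exclude $\lambda=0$, note that the face from $I$ to $J$ is the complex $\CC$ of the diagram $\DD'$. The components of $\DD'$ are $A\cup C$, which is the incoming strand at the first crossing, and $B\cup D$, which is the incoming strand at the second. One crossing is adding and the other deleting, so the same component lies on top at both. Thus $\DD'$ represents an unlink, and $t_Bt_D\ne1$ in $\K$. By Theorem \ref{thm:cube} and Lemma \ref{lem:split}, the face is acyclic over $\K$. So its differential $d_2=\lambda\,d_{I,J}$ is nonzero.
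\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
By Propositions \ref{prop:scalar} and \ref{prop:one}, $g_0(\Theta,\Theta)=d_{I,J}$ over $\K$ for every double successor pair. Specializing to $t_i=T^{r_i}$, we find that the page $(E_2,d_2)$ of $\CC$ over $\FF$ is $(C^\rr(\DD),\partial^\rr)$, with its grading. There are no later differentials, so its homology is $H_*(\CC)$. By Theorem \ref{thm:cube} and (H4), this is $\underline{\HFK}(L,\omega_\rr;\FF)\otimes V^{\otimes(m-|L|)}$ with its $\delta$-grading. For $\rr=\rr_\Omega$ the twisting is trivial, which gives Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~A. Baldwin and A.~S. Levine, \emph{A combinatorial spanning tree model for knot Floer homology}, Adv. Math. \textbf{231} (2012), 1886--1939.

\bibitem{BLS} J.~A. Baldwin, A.~S. Levine and S. Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, arXiv:1512.05422.

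\bibitem{Bel} A. Beliakova, \emph{A simplification of combinatorial link Floer homology}, J. Knot Theory Ramifications \textbf{19} (2010), 125--144.

\bibitem{JZ} A. Juh\'asz and I. Zemke, \emph{Concordance surgery and the Ozsv\'ath--Szab\'o 4-manifold invariant}, arXiv:1804.06221.

\bibitem{Kauffman} L.~H. Kauffman, \emph{Formal knot theory}, Mathematical Notes 30, Princeton University Press, 1983.

\bibitem{Lip} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006), 955--1096.

\bibitem{Man} C. Manolescu, \emph{An unoriented skein exact triangle for knot Floer homology}, Math. Res. Lett. \textbf{14} (2007), 839--852.

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{MOS} C. Manolescu, P. Ozsv\'ath and S. Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. \textbf{169} (2009), 633--660.

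\bibitem{Nahm} G. Nahm, \emph{Spectral sequences in unoriented link Floer homology}, arXiv:2505.01914.

\bibitem{OSzAlt} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. \textbf{7} (2003), 225--254.

\bibitem{OSzKnot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OSz3} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem{OSzProperties} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem{OSzDouble} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem{OSzLink} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

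\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{SW} S. Sarkar and J. Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. \textbf{171} (2010), 1213--1236.

\bibitem{VW} D.~S. Vela-Vick and C.-M.~M. Wong, \emph{An unoriented skein relation via bordered--sutured Floer homology}, arXiv:1811.00134.

\bibitem{Wong} C.-M.~M. Wong, \emph{Grid diagrams and Manolescu's unoriented skein exact triangle for knot Floer homology}, arXiv:1305.2562.

\bibitem{Zib} C. Zibrowius, \emph{On a Heegaard Floer theory for tangles}, arXiv:1610.07494.

\end{thebibliography}

\end{document}
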